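\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\yrot}{y^{\rm rot}_\eps}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short derivation of linear Griffith energies]{A short derivation of linear Griffith energies from nonlinear models for nonsimple materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

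\begin{abstract}
We give a simpler proof of Friedrich's theorem that frame indifferent Griffith energies with a small second gradient term $\Gamma$-converge, in any dimension, to the Griffith energy of linear elasticity. The known proof relies on the compactness and density theorems for $GSBD$ functions. We replace both by short direct arguments which use only the slicing properties of these functions. The proof also allows for a weaker second gradient term, $C^2$ energy densities, and Dirichlet boundaries without geometric restrictions.
\end{abstract}

\maketitle

\section{Introduction}

Linear theories of solids are meant to describe the small strain regime of nonlinear, frame indifferent ones. For elastic bodies this was made rigorous, by $\Gamma$-convergence, by {\sc Dal Maso, Negri, and Percivale} \cite{DNP}. For brittle bodies, modeled as by {\sc Francfort and Marigo} \cite{FM}, the crack is unknown and may detach pieces which then rotate independently. {\sc Friedrich} solved the problem first in the plane \cite{F17}, and then in every dimension for \emph{nonsimple materials}, whose energy contains a small second gradient term \cite{F20}. The latter approach has since been applied to non-interpenetration constraints \cite{ADF}, planar crack evolution \cite{FSS}, and structured deformations \cite{FMZ}.

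In \cite{F20} the body is cut, by the coarea formula, into pieces on which the deformation is close to a rotation. Beyond this step, the proof rests on two substantial results about the space $GSBD^2$ of {\sc Dal Maso} \cite{DM}. The first is the compactness theorem of {\sc Chambolle and Crismale} \cite{CC21}, based on the Korn--Poincar\'e inequality of \cite{CCF}. {\sc Almi and Tasso} \cite{AT} later replaced this inequality by translation estimates and an inductive selection of orthonormal bases. The second is a density theorem with boundary values. It combines the approximation of \cite{CC19}, which uses \cite{CCF} and a reflection technique, with the one of {\sc Cortesani and Toader} \cite{CT}, which uses regularity theory for free discontinuity problems. It also requires a geometric condition on the Dirichlet boundary. A planar version with boundary values is derived in \cite{FSS} from a piecewise Korn inequality.

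The purpose of this note is to prove the linearization theorem of \cite{F20} without any of these results. We quote only basic $BV$ and $GSBV$ theory and the structure theorems of \cite{DM}. Three observations make this possible.

\emph{Compactness is velocity averaging.} A bound on the Griffith energy of $u$ controls the derivative of $e^{iu\cdot\xi}$ in the direction $\xi$. Averages over $\xi$ are therefore compact, by the Fourier argument of {\sc Golse, Lions, Perthame, and Sentis} \cite{GLPS}, and these averages are functions of $u$ which determine it. Closure and lower semicontinuity follow from a single chain rule inequality, adapted from the $SBV$ theory of {\sc Ambrosio} \cite{A95} and {\sc Alberti and Mantegazza} \cite{AM}.

\emph{Recovery sequences are given by one formula.} Following {\sc Chambolle} \cite{C04} and {\sc Conti, Focardi, and Iurlano} \cite{CFI}, we interpolate $u$ on a translated lattice of mesh $\rho$. Let $w$ be the mollified interpolant. Instead of localizing, extending and gluing near the crack, we use
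\[
x\mapsto w(x')+\nabla w(x')(x-x'),
\]
where $x'$ is obtained by pushing $x$ away from the crack by a distance of order $\rho$. The Taylor term cancels the contribution of the rotational part of $\nabla w$, which the energy does not control. What remains is of order $\rho|\nabla^2w|$, and $\nabla^2w$ is determined by the linear strain of $w$. Pushing outwards at the boundary gives the Dirichlet condition. One-sided operators that reproduce affine maps are classical in extension theory \cite{Nitsche,Stein}; we have not seen them used in this form for $GSBD$.

\emph{The rotations come from rounding.} We keep the coarea idea of \cite{F20}, but apply it by rounding the truncated deformation gradient to one shifted lattice of matrices. The partition is then finite, and the estimates are pointwise and need no case distinction. The polar decomposition takes the place of a third order expansion of the energy density.

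Section \ref{sec:main} describes the model and states the result. Section \ref{sec:pre} recalls the facts we quote and proves the compactness and density statements that are imported in \cite{F20}. Section \ref{sec:proofs} contains the nonlinear part of the argument.

\section{The model and main result}\label{sec:main}

Let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains. We write $\id$ for the identity map, $\Id$ for the identity matrix, $\sym F=\frac12(F+F^T)$, and $B_r(x)$ for closed balls. The essential boundary of a set $E$ is $\partial^*E$, and $(E)^1$ is the set of its points of density one. Relations between jump sets and essential boundaries hold up to $\Hd$-negligible sets. The parameter $\eps$ runs through an arbitrary sequence tending to zero.

\subsection{The nonlinear model}
Let $GSBV^2$ consist of the $GSBV$ functions $y$ with $\nabla y\in L^2$ and $\Hd(J_y)<\infty$, and let $GSBV^2_2$ consist of those for which also $\nabla y\in GSBV^2$. We assume that $W:\R^{d\times d}\to[0,\infty)$ satisfies, for some $c>0$,
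\begin{equation}\label{eq:W}
\begin{aligned}
{\rm (i)}&\ \ W\text{ is continuous, and $C^2$ near }SO(d),\\
{\rm (ii)}&\ \ W(RF)=W(F)\text{ for }R\in SO(d),\ F\in\R^{d\times d},\\
{\rm (iii)}&\ \ W\ge c\dist^2(\cdot,SO(d)),\quad W(\Id)=0.
\end{aligned}
\end{equation}
Fix $\kappa>0$ and exponents $\frac12<\gamma<\beta<1$. For $y\in GSBV^2_2(\Omega';\R^d)$ set
\[
\Eb_\eps(y)=\eps^{-2}\int_{\Omega'}W(\nabla y)\,dx+\eps^{-2\beta}\int_{\Omega'}|\nabla^2y|^2\,dx+\kappa\Hd(J_y\cup J_{\nabla y}).
\]
Let $\E_\eps(y)=\Eb_\eps(y)$ if $J_{\nabla y}\subset J_y$, and $\E_\eps(y)=+\infty$ otherwise. For a boundary datum $h\in W^{2,\infty}(\Omega';\R^d)$, the admissible deformations and displacements are
\begin{align*}
\mathcal S_{\eps,h}&=\{y\in GSBV^2_2(\Omega';\R^d):\ y=\id+\eps h\text{ on }\Omega'\setminus\overline\Omega\},\\
GSBD^2_h&=\{u\in GSBD^2(\Omega'):\ u=h\text{ on }\Omega'\setminus\overline\Omega\}.
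\end{align*}

\subsection{Rescaled displacement fields}
Detached pieces have to be rotated back before the displacement is rescaled. We use the notion of \cite[Definition 2.4]{F20}.

\begin{definition}[Asymptotic representation]\label{def:conv}\normalfont
Let $y_\eps\in\mathcal S_{\eps,h}$ and $u\in GSBD^2_h$. We write $y_\eps\rightsquigarrow u$ if there are Caccioppoli partitions $(P^\eps_j)_j$ of $\Omega'$ and rotations $R^\eps_j\in SO(d)$ such that
\[
\yrot:=\sum\nolimits_jR^\eps_j\,y_\eps\,\chi_{P^\eps_j},\qquad u_\eps:=\eps^{-1}(\yrot-\id)
\]
lie in $GSBV^2_2(\Omega';\R^d)$ and have the following properties. With $C$ independent of $\eps$,
\begin{equation}\label{eq:rot}
\begin{aligned}
{\rm (i)}&\ \ \yrot=\id+\eps h\text{ on }\Omega'\setminus\overline\Omega,\\
{\rm (ii)}&\ \ \Hd\big((J_{\yrot}\cup J_{\nabla\yrot})\setminus(J_{y_\eps}\cup J_{\nabla y_\eps})\big)\\
&\qquad\le\Hd\Big(\Big(\Omega'\cap\bigcup\nolimits_j\partial^*P^\eps_j\Big)\setminus J_{\nabla y_\eps}\Big)\le C\eps^{\beta-\gamma},\\
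{\rm (iii)}&\ \ \|\sym(\nabla\yrot)-\Id\|_{L^2(\Omega')}\le C\eps,\\
{\rm (iv)}&\ \ \|\nabla\yrot-\Id\|_{L^2(\Omega')}\le C\eps^\gamma.
\end{aligned}
\end{equation}
Moreover, $E_u:=\{x\in\Omega:|u_\eps(x)|\to\infty\}$ has finite perimeter, and
\begin{equation}\label{eq:conv}
\begin{aligned}
{\rm (i)}&\ \ u_\eps\to u\text{ a.e.\ in }\Omega'\setminus E_u,\\
{\rm (ii)}&\ \ e(u_\eps)\rightharpoonup e(u)\text{ weakly in }L^2(\Omega'\setminus E_u;\R^{d\times d}_{\rm sym}),\\
{\rm (iii)}&\ \ \Hd(J_u)\le\liminf_{\eps\to0}\Hd(J_{u_\eps})\le\liminf_{\eps\to0}\Hd(J_{y_\eps}\cup J_{\nabla y_\eps}),\\
{\rm (iv)}&\ \ e(u)=0\text{ on }E_u,\quad\Omega'\cap\partial^*E_u\subset J_u,\quad\Hd(J_u\cap(E_u)^1)=0.
\end{aligned}
\end{equation}
\end{definition}

\subsection{The linearized model}
With $Q(F)=D^2W(\Id)F:F\ge0$, the limit energy is
\[
\E(u)=\int_{\Omega'}\tfrac12Q(e(u))\,dx+\kappa\Hd(J_u).
\]

\begin{theorem}[Linearization]\label{th:main}
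Under the above assumptions, the following holds both for $\E_\eps$ and with $\Eb_\eps$ in its place.
\begin{itemize}
\item[(a)] If $y_\eps\in\mathcal S_{\eps,h}$ and $\sup_\eps\E_\eps(y_\eps)<\infty$, then $y_\eps\rightsquigarrow u$ along a subsequence, for some $u\in GSBD^2_h$.
\item[(b)] If $y_\eps\rightsquigarrow u$, then $\liminf_{\eps\to0}\E_\eps(y_\eps)\ge\E(u)$.
\item[(c)] For every $u\in GSBD^2_h$ there are $y_\eps\in\mathcal S_{\eps,h}$ with $y_\eps\rightsquigarrow u$ and $\E_\eps(y_\eps)\to\E(u)$.
\end{itemize}
\end{theorem}

This contains the main theorem \cite[Theorem 2.7]{F20}, together with the compactness result \cite[Theorem 2.3]{F20} on which it is built. There it is assumed in addition that $\gamma>\frac23$, that $W$ is $C^3$ near $SO(d)$, and that small contractions about some point map $\Omega'\cap\partial\Omega$ into $\Omega$.

\section{Preliminaries}\label{sec:pre}

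\subsection{$GSBV^2$ and $GSBD^2$ functions}
Let $U\subset\R^d$ be open and bounded. We refer to \cite{AFP} for $BV$ functions and sets of finite perimeter. The space $GSBV^2(U;\R^m)$ is a vector space, and membership can be checked componentwise \cite[Proposition 2.3]{DFT}. By truncation, it is stable under multiplication by $\chi_P$ if $P$ has finite perimeter. We also recall that $GSBV^2(U;\R^d)\subset GSBD^2(U)$.

Let $\mathcal T$ be the set of $\tau\in C^1(\R)$ with $|\tau|\le\frac12$ and $\tau'$ bounded. For $\xi\in S^{d-1}$ and $z\in\xi^\perp$ write $B^\xi_z=\{t:z+t\xi\in B\}$ and $\hat u^\xi_z(t)=u(z+t\xi)\cdot\xi$. A measurable $u:U\to\R^d$ belongs to $GBD(U)$ if one finite measure bounds $|D_\xi\tau(u\cdot\xi)|$ for all $\xi\in S^{d-1}$ and all $\tau\in\mathcal T$ with $0\le\tau'\le1$. For such $u$ we use the following results of \cite[Theorems 3.5, 5.2, 6.2, 8.1, 9.1]{DM}.
\begin{itemize}
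\item[(S1)] The jump set $J_u$ is countably $\Hd$-rectifiable, and $u$ has one-sided approximate limits $u^\pm$ at $\Hd$-a.e.\ point of every $C^1$ hypersurface in $U$.
\item[(S2)] For every $\xi$ and a.e.\ $z$, the slice $\hat u^\xi_z$ is in $BV_{\rm loc}(U^\xi_z)$. It jumps only at points of $(J_u)^\xi_z$, where its one-sided limits are $u^\pm\cdot\xi$.
\item[(S3)] The approximate symmetric gradient $e(u)\in L^1$ exists. For every $\xi$ and a.e.\ $z$, the absolutely continuous part of $D\hat u^\xi_z$ has density $e(u)(z+t\xi)\xi\cdot\xi$.
\end{itemize}
The vector space $GSBD^2(U)$ consists of the $u\in GBD(U)$ with $e(u)\in L^2$, $\Hd(J_u)<\infty$, and $\hat u^\xi_z\in SBV_{\rm loc}$ for every $\xi$ and a.e.\ $z$. It can be described by a chain rule, in analogy with \cite{A95,AM}.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $u:U\to\R^d$ be measurable, $A\in L^2(U;\R^{d\times d}_{\rm sym})$, and $\mu\ge0$ a finite Borel measure on $U$. Then
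\begin{equation}\label{eq:chain}
\big|D_\xi\tau(u\cdot\xi)-\tau'(u\cdot\xi)(A\xi\cdot\xi)\Ld\big|\le\mu\qquad\text{for all }\tau\in\mathcal T,\ \xi\in S^{d-1}
\end{equation}
if and only if $u\in GSBD^2(U)$, $e(u)=A$, and $\Hd\llcorner J_u\le\mu$.
\end{lemma}

\begin{proof}
Either condition implies $u\in GBD(U)$. By (S2), the one-dimensional chain rule, and integration over the slices \cite[Sections 3.10, 3.11]{AFP}, the left side of \eqref{eq:chain}, evaluated on a Borel set $B$, equals
\[
\int_{\xi^\perp}\int_{B^\xi_z}|\tau'(\hat u^\xi_z)|\,d\big|\tilde D\hat u^\xi_z-(A\xi\cdot\xi)\mathcal L^1\big|\,dz+\int_{B\cap J_u}|\tau(u^+\cdot\xi)-\tau(u^-\cdot\xi)|\,|\nu_u\cdot\xi|\,d\Hd,
\]
where $\tilde D$ is the diffuse part of the derivative. With (S3) this gives the `if' part.

Conversely, add the inequalities \eqref{eq:chain} for $\tau=\frac12\sin(k\,\cdot)$ and $\tau=\frac12\cos(k\,\cdot)$. Since $|\sin|+|\cos|\ge1$, letting $k\to\infty$ gives $\tilde D\hat u^\xi_z=(A\xi\cdot\xi)\mathcal L^1$ for a.e.\ $z$. So the slices are in $SBV_{\rm loc}$ and $e(u)=A$. Now let $\xi$ run through a countable dense set, and $\tau$ through a countable family containing, for all rational $p<q$, a function with $\tau=-\frac12$ on $(-\infty,p]$ and $\tau=\frac12$ on $[q,\infty)$. The supremum of the integrands on $J_u$ is $1$, whence $\Hd\llcorner J_u\le\mu$.
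\end{proof}

\subsection{Compactness in $GSBD^2$}
The next statement is due to {\sc Chambolle and Crismale} \cite{CC21}; the proof is different.

\begin{proposition}\label{prop:comp}
Let $u_n\in GSBD^2(U)$ with $\sup_n\big(\|e(u_n)\|_{L^2}+\Hd(J_{u_n})\big)<\infty$. Then there are $u\in GSBD^2(U)$ and a set $E$ of finite perimeter in $U$ such that, along a subsequence,
\begin{itemize}
\item[(i)] $u_n\to u$ a.e.\ in $U\setminus E$ and $|u_n|\to\infty$ a.e.\ in $E$,
\item[(ii)] $e(u_n)\rightharpoonup e(u)$ weakly in $L^2(U\setminus E)$ and $\Hd(J_u)\le\liminf_n\Hd(J_{u_n})$,
\item[(iii)] $e(u)=0$ on $E$, $U\cap\partial^*E\subset J_u$, and $J_u\cap(E)^1=\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Pointwise convergence.} Let $\zeta\in C_c^\infty(U)$, and let $\Phi(p)=\int_{\R^d}e^{ip\cdot\xi}\psi(\xi)\,d\xi$ with $\psi$ a Schwartz function. We claim that
\[
g_n:=\zeta\,\Phi(u_n)=\int_{\R^d}f_n(\cdot,\xi)\psi(\xi)\,d\xi,\qquad f_n(x,\xi):=\zeta(x)e^{iu_n(x)\cdot\xi},
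\]
is precompact in $L^2(\R^d)$. Apply \eqref{eq:chain} in the direction $\xi/|\xi|$, with $\tau=\frac12\sin(|\xi|\,\cdot)$ and $\tau=\frac12\cos(|\xi|\,\cdot)$. This shows that $\xi\cdot D_xf_n(\cdot,\xi)$ is a measure of mass at most $C(1+|\xi|^2)$. As $f_n$ is bounded,
\[
\|f_n(\cdot+t\xi,\xi)-f_n(\cdot,\xi)\|_{L^2}^2\le Ct(1+|\xi|^2)\qquad\text{for }t>0.
\]
Hence $g_{n,t}:=\int_{\R^d}\int_0^1f_n(\cdot+st\xi,\xi)\,ds\,\psi(\xi)\,d\xi$ satisfies $\|g_{n,t}-g_n\|_{L^2}^2\le Ct$. Its Fourier transform is
\[
\mathcal Fg_{n,t}(k)=\int_{\R^d}m(tk\cdot\xi)\,\mathcal Ff_n(k,\xi)\,\psi(\xi)\,d\xi,\qquad m(r):=\int_0^1e^{isr}\,ds.
\]
Since $m\in L^2(\R)$ and the integrals of $|\psi|$ over hyperplanes are uniformly bounded, we have $\int|m(tk\cdot\xi)|^2|\psi(\xi)|\,d\xi\le C/(t|k|)$. Cauchy--Schwarz and Plancherel yield
\[
\int_{\{|k|>N\}}|\mathcal Fg_n|^2\,dk\le Ct+\frac{C}{tN}.
\]
For $t=N^{-1/2}$ this tends to zero as $N\to\infty$, uniformly in $n$. The $g_n$ are bounded and have a common compact support, so the claim follows.

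Take $\Phi(p)=e^{-|p|^2}$ and $\Phi(p)=p_je^{-|p|^2}$, and exhaust $U$ by cut-off functions. Along a subsequence, $e^{-|u_n|^2}(1,u_n)$ converges a.e.\ in $U$. On the set $E$ where the first component tends to zero, $|u_n|\to\infty$. Elsewhere $u_n$ converges to a function $u^0$, which we set equal to $0$ on $E$.

\emph{Step 2: The chain rule in the limit.} We may assume that $e(u_n)\rightharpoonup A$ in $L^2(U)$ and that $\Hd\llcorner J_{u_n}\rightharpoonup\mu$ weakly$^*$ in $U$. Since $\int_E\int_{S^{d-1}}(1+|u_n\cdot\xi|)^{-1}\,d\Hd(\xi)\,dx\to0$, we may also assume that, for a.e.\ $\xi$, $|u_n\cdot\xi|\to\infty$ a.e.\ in $E$.

Fix such a $\xi$, and let $\tau\in\mathcal T$ and $|b|\le\frac12$. Suppose first that $\tau=b$ outside a compact set. Then $\tau(u_n\cdot\xi)$ and $\tau'(u_n\cdot\xi)$ converge boundedly a.e., and \eqref{eq:chain} for $u_n$ gives in the limit
\begin{equation}\label{eq:limit}
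\big|D_\xi\big(\tau(u^0\cdot\xi)\chi_{U\setminus E}+b\chi_E\big)-\tau'(u^0\cdot\xi)(A\xi\cdot\xi)\chi_{U\setminus E}\,\Ld\big|\le\mu.
\end{equation}
For general $\tau$, apply this to $b+\theta(\cdot/N)(\tau-b)$, where $\theta\in C^1_c(\R;[0,1])$ equals $1$ near $0$, and let $N\to\infty$. The distribution in \eqref{eq:limit} depends continuously on $\xi$, so \eqref{eq:limit} holds for all $\xi$, $\tau$, and $b$.

\emph{Step 3: Conclusion.} The choice $\tau\equiv-\frac12$, $b=\frac12$ shows that $E$ has finite perimeter in $U$. For $c\in\R^d$ put $u^c=u^0+c\chi_E$ and choose $b=\tau(c\cdot\xi)$. Lemma \ref{lem:chain} gives $u^c\in GSBD^2(U)$, $e(u^c)=A\chi_{U\setminus E}$, and
\[
\Hd(J_{u^c})\le\mu(U)\le\liminf\nolimits_n\Hd(J_{u_n}).
\]
Points of $(E)^1$ are not jump points of $u^c$. By (S1), at $\Hd$-a.e.\ point of $U\cap\partial^*E$ the one-sided limits of $u^c$ are $c$ and the outer trace of $u^0$. This trace takes at most countably many values on sets of positive measure. For any other $c$, the function $u=u^c$ has all the required properties.
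\end{proof}

\subsection{Approximation with boundary values}
We call $v:\R^d\to\R^d$ \emph{piecewise smooth} if it is a finite sum $\sum_{l\ge1}v_l\chi_{A_l}$, with $v_l\in C^\infty(\R^d;\R^d)$ and disjoint sets $A_l\subset\Omega$ of finite perimeter. Such a function vanishes outside $\Omega$, lies in $GSBV^2_2$, and has bounded $\nabla v$ and $\nabla^2v$.

\begin{proposition}\label{prop:dens}
Let $u\in GSBD^2(\Omega')$ vanish on $\Omega'\setminus\overline\Omega$. Then there are piecewise smooth functions $v_n$ with $J_{\nabla v_n}\subset J_{v_n}$ such that
\[
v_n\to u\text{ a.e.\ in }\Omega',\qquad e(v_n)\to e(u)\text{ in }L^2(\Omega'),\qquad\Hd\big((\Omega'\cap J_{v_n})\setminus J_u\big)\to0.
\]
\end{proposition}

\begin{proof}
Choose Borel representatives of $u$ and $e(u)$, set both equal to zero on $\R^d\setminus\Omega$, and let $S=J_u\cup(\partial\Omega\setminus\Omega')$. A segment which avoids $S$ lies in $\Omega'\cup(\R^d\setminus\overline\Omega)$. So (S2) and (S3) give, for each $\xi\in\R^d$,
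\begin{equation}\label{eq:bond}
(u(z+\xi)-u(z))\cdot\xi=\int_0^1e(u)(z+t\xi)\xi\cdot\xi\,dt\quad\text{for a.e.\ $z$ with }[z,z+\xi]\cap S=\emptyset.
\end{equation}
Let $\ell\ge1$ be a Lipschitz constant for the charts of $\partial\Omega$, and put $r=1+\sqrt d$ and $L=(r+2)\sqrt{1+\ell^2}$. Fix $\eta>0$. In this proof $C$ depends only on $d$ and $\ell$.

\emph{Step 1: The shift.} By rectifiability \cite[Proposition 2.76]{AFP} and inner regularity, finitely many disjoint compact sets $K_i$ cover $S\cup\partial\Omega$ up to $\Hd$-measure less than $\eta$ and have the following properties. Each $K_i$ lies in $\partial H_i$, where $H_i$ is the open epigraph, in a direction $\nu_i\in S^{d-1}$, of an $\ell$-Lipschitz function on $\nu_i^\perp$. Either $K_i\subset S$, in which case we write $i\in I$, or $K_i\subset\partial\Omega\setminus S$ and $H_i$ coincides with $\R^d\setminus\overline\Omega$ near $K_i$.

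Choose $\zeta_i\in C_c^\infty(\R^d;[0,1])$, equal to $1$ near $K_i$, with disjoint supports so small that
\begin{equation}\label{eq:supp}
\sum\nolimits_i\Hd\big((\partial H_i\cap\supp\zeta_i)\setminus K_i\big)<\eta.
\end{equation}
For $\rho>0$ define
\[
\sigma=L\sum_{i\in I}\zeta_i\,(2\chi_{H_i}-1)\,\nu_i+L\sum_{i\notin I}\zeta_i\,\nu_i,\qquad x'=x+\rho\sigma(x),\qquad K=\bigcup_{i\in I}K_i.
\]
Note that $|\sigma|\le L$ and $\Hd(S\setminus K)<\eta$. For all small $\rho$ we have $\rho|\nabla\sigma|\le1$ and
\begin{equation}\label{eq:miss}
\begin{aligned}
{\rm (i)}&\ \ B_{r\rho}(x')\cap K=\emptyset\quad\text{for every }x,\\
{\rm (ii)}&\ \ B_{r\rho}(x')\cap\Omega=\emptyset\quad\text{if }\dist(x,K_i)<\rho\text{ for some }i\notin I.
\end{aligned}
\end{equation}
Indeed, in both assertions only points within $(L+r)\rho$ of some $K_i$ matter, and there $\zeta_i=1$. It remains to note that a point of $\overline{H_i}$ moved by $L\rho\nu_i$, or a point outside $H_i$ moved by $-L\rho\nu_i$, ends at distance at least $(r+2)\rho$ from $\partial H_i$.

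\emph{Step 2: The approximation.} For $a\in[0,1)^d$ let $\Lambda=\rho(a+\Z^d)$. Divide each cube of $\Lambda$ into $d!$ simplices according to the order of the coordinates. The edges of this triangulation are the segments $[z,z+\rho\xi]$ with $z\in\Lambda$ and $\xi\in V:=\{0,1\}^d\setminus\{0\}$. For a.e.\ $a$, identity \eqref{eq:bond} holds on all edges that avoid $S$, and we consider only such $a$.

Let $\bar u$ be the continuous piecewise affine interpolant of $u|_\Lambda$, and let $w=\varphi_\rho*\bar u$, where $\varphi_\rho$ is a standard mollifier supported in $B_\rho(0)$. Let $Z$ be the finite set of $z\in\Lambda$ such that $[z,z+\rho\xi]$ meets $S\setminus K$ for some $\xi\in V$. Define
\[
T(x)=w(x')-\rho\nabla w(x')\sigma(x),\qquad\mathcal B=\bigcup_{z\in Z}B_{(L+r)\rho}(z),\qquad v=T\chi_{\Omega\setminus\mathcal B}.
\]
The function $v$ is piecewise smooth, the pieces being cut out of $\Omega\setminus\mathcal B$ by the sets $H_i$, $i\in I$.

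Let $x\in\Omega\setminus\mathcal B$ lie on no $\partial H_i$, and put $\Lambda_x=\Lambda\cap B_{(L+r)\rho}(x)$. The simplices which meet $B_\rho(x')$ lie in $B_{r\rho}(x')$, so their vertices belong to $\Lambda_x$. By \eqref{eq:miss}(i) and the definition of $\mathcal B$, their edges avoid $S$. The usual bounds for mollifiers give
\begin{equation}\label{eq:val}
|T(x)-u(x)|\le C\|\bar u-u(x)\|_{L^\infty(B_\rho(x'))}\le C\max_{z\in\Lambda_x}|u(z)-u(x)|.
\end{equation}
When we differentiate $T$, the two terms $\pm\rho\nabla w(x')\partial_k\sigma$ cancel, and
\[
\partial_kT(x)=\partial_kw(x')-\rho\nabla^2w(x')\big[\sigma(x),\,e_k+\rho\partial_k\sigma(x)\big].
\]
Recall that $\partial_j\partial_kw_i=\partial_je(w)_{ik}+\partial_ke(w)_{ij}-\partial_ie(w)_{jk}$. With the constant matrix $A=e(u)(x)$ we obtain
\begin{equation}\label{eq:strain}
\begin{aligned}
|e(T)(x)-A|&\le|e(w)(x')-A|+C\rho|\nabla e(w)(x')|\le C\|e(\bar u)-A\|_{L^\infty(B_\rho(x'))}\\
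&\le C\max_{z\in\Lambda_x,\,\xi\in V}\int_0^1|e(u)(z+t\rho\xi)-A|\,dt.
\end{aligned}
\end{equation}
For the last inequality, note that on a simplex with the edge $[z,z+\rho\xi]$ we have $e(\bar u)\xi\cdot\xi=\rho^{-1}(u(z+\rho\xi)-u(z))\cdot\xi$, to which \eqref{eq:bond} applies. By polarization, a symmetric matrix is controlled by the values of its quadratic form on the edges of a simplex.

\emph{Step 3: Choice of the lattice.} By \eqref{eq:val} and \eqref{eq:strain}, the integral of $1\wedge|v-u|+|e(v)-e(u)|^2$ over $\Omega\setminus\mathcal B$ is at most $CX$, where
\[
X:=\int_\Omega\sum_{z\in\Lambda_x}\Big(1\wedge|u(z)-u(x)|+\sum_{\xi\in V}\int_0^1|e(u)(z+t\rho\xi)-e(u)(x)|^2\,dt\Big)\,dx.
\]
For Borel $g\ge0$, the mean of $\sum_{z\in\Lambda}g(z)$ over $a\in[0,1)^d$ is $\rho^{-d}\int g$. So the mean of $X$ is at most
\[
\omega(\rho):=C\sup_{|p|\le C\rho}\int_\Omega\Big(1\wedge|u(x+p)-u(x)|+|e(u)(x+p)-e(u)(x)|^2\Big)\,dx,
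\]
which tends to zero with $\rho$ by continuity of translations. By Fubini's theorem and the area formula, the points $z\in\R^d$ for which $[z,z+\rho\xi]$ meets $S\setminus K$ form a set of measure at most $\rho|\xi|\Hd(S\setminus K)$. So the mean of $\#Z$ is at most $C\eta\rho^{1-d}$.

By Markov's inequality we can choose $a$ with $X\le3\omega(\rho)$ and $\#Z\le C\eta\rho^{1-d}$. Then $\Ld(\mathcal B)\le C\eta\rho$ and $\Hd(\partial\mathcal B)\le C\eta$. In particular, $v\to u$ in measure and $e(v)\to e(u)$ in $L^2$ as $\rho\to0$.

The function $v$ is smooth outside $\partial\mathcal B\cup\partial\Omega\cup\bigcup_{i\in I}(\partial H_i\cap\supp\zeta_i)$. By \eqref{eq:miss}(ii) it vanishes near $K_i$ for $i\notin I$. With \eqref{eq:supp} and the choice of the $K_i$, this gives
\begin{equation}\label{eq:jump}
\Hd(J\setminus S)\le C\eta,\qquad\text{where }J:=J_v\cup J_{\nabla v}.
\end{equation}

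\emph{Step 4: The constraint on the jump sets.} We add a small generic perturbation, a device used in \cite{FL,F20}. Write $v=\sum_{l\ge1}v_l\chi_{A_l}$ and $\Sigma=\bigcup_l\partial^*A_l$, so that $J\subset\Sigma$. Choose an open set $O\supset J$ with $\Hd((\Sigma\cap O)\setminus J)<\eta$, and a smooth $\phi\ge0$ with $\{\phi>0\}=O$. Put $q=\phi\sum_ll\chi_{A_l}\,e_1$.

Then $J_q=\Sigma\cap O$, and $J_{\nabla q}\subset\Sigma\cap O$ because $\nabla\phi=0$ outside $O$. The subsets of $J_q$ on which $v+tq$ does not jump are disjoint for different $t$. Hence, for all but countably many $t$,
\[
J_{\nabla(v+tq)}\subset\Sigma\cap O=J_{v+tq},
\]
and \eqref{eq:jump} gives $\Hd(J_{v+tq}\setminus S)\le C\eta$. Recall that $S\cap\Omega'=J_u$. We conclude by taking $\eta=1/n$, then $\rho$ and finally $t$ small enough, and passing to a subsequence which converges a.e.
\end{proof}

\section{Proofs}\label{sec:proofs}

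Since $\Eb_\eps\le\E_\eps$, it is enough to prove (a) and (b) of Theorem \ref{th:main} for $\Eb_\eps$. In (c) the two energies will coincide along the recovery sequence.

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Write $F=\nabla y_\eps$, $D=\dist(F,SO(d))$, and $\delta=\eps^\gamma$. The energy bound gives $\|D\|_{L^2(\Omega')}\le C\eps$ and $\|\nabla F\|_{L^1(\Omega')}\le C\eps^\beta$.

\emph{Step 1: Rounding.} Let $f\in SBV(\Omega';\R^{d\times d})$ be obtained by truncating the entries of $F-\Id$ at $\pm2$. This is the projection onto a convex set containing $SO(d)-\Id$, so $|F-\Id-f|\le D$. By the coarea formula \cite[Theorem 3.40]{AFP},
\[
\int_0^1\sum_{i,j}\sum_{k\in\Z}\Hd\big((\Omega'\cap\partial^*\{f_{ij}>\delta(k+s)\})\setminus J_F\big)\,ds\le\frac C\delta\|\nabla F\|_{L^1(\Omega')}\le C\eps^{\beta-\gamma}.
\]
Fix $s\in(\frac14,\frac34)$ such that all these level sets have finite perimeter and the integrand is at most $C\eps^{\beta-\gamma}$. The field
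\[
G=\Id+\delta\big(\lceil f_{ij}/\delta-s\rceil\big)_{ij}
\]
takes finitely many values $G_j$, on sets $P^\eps_j$ whose essential boundaries in $\Omega'$ lie in those of the level sets. Let $R^\eps_j$ be the transpose of a rotation nearest to $G_j$, and put $R=\sum_jR^\eps_j\chi_{P^\eps_j}$.

The partition being finite, $\yrot=Ry_\eps$ lies in $GSBV^2_2$. Its gradient is $RF$, and new jumps occur only on $\bigcup_j\partial^*P^\eps_j$. This proves \eqref{eq:rot}(ii). Where $|F-\Id|\le\delta/4$ we have $G=R=\Id$. For small $\eps$ this applies on $\Omega'\setminus\overline\Omega$, which proves \eqref{eq:rot}(i).

\emph{Step 2: Pointwise bounds.} Since $|F-G|\le D+d\delta$,
\[
|RF-\Id|=|F-R^T|\le|F-G|+\dist(G,SO(d))\le2|F-G|+D\le3D+2d\delta.
\]
This gives \eqref{eq:rot}(iv). At a given point, let $\hat R$ be a rotation with $|RF-\hat R|=D$. Then $|\hat R-\Id|\le\min\{2\sqrt d,\,4D+2d\delta\}$, and $\sym(\hat R)-\Id=-\frac12(\hat R-\Id)^T(\hat R-\Id)$. Therefore
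\[
|\sym(RF)-\Id|\le D+\tfrac12|\hat R-\Id|^2\le C(D+\delta^2).
\]
As $\delta^2\le\eps$, this gives \eqref{eq:rot}(iii).

\emph{Step 3: The limit.} By \eqref{eq:rot}(ii),(iii), Proposition \ref{prop:comp} applies to $(u_\eps)_\eps$ in $\Omega'$. Since $u_\eps=h$ on $\Omega'\setminus\overline\Omega$, the limit $u$ lies in $GSBD^2_h$, and $E=E_u$ up to a null set. The second inequality in \eqref{eq:conv}(iii) follows from \eqref{eq:rot}(ii). The rest of \eqref{eq:conv} is the conclusion of the proposition.
\end{proof}

\subsection{Passage to the linearized model}
By the polar decomposition and \eqref{eq:W}, as $H\to\Id$ we have
\begin{equation}\label{eq:polar}
\begin{aligned}
Y(H)&:=\sqrt{H^TH}-\Id=\sym(H-\Id)+O(|H-\Id|^2),\\
W(H)&=W(\Id+Y(H))=\tfrac12Q(Y(H))+o(|Y(H)|^2).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
As in \cite{FJM,F20}, we discard the set where the gradient is large. Fix $\alpha\in(\frac12,\gamma)$, and let $\chi_\eps$ be the indicator function of $\{|\nabla\yrot-\Id|\le\eps^\alpha\}$. By \eqref{eq:rot}(iv), $\chi_\eps\to1$ in measure. Put $Y_\eps=\eps^{-1}\chi_\eps Y(\nabla\yrot)$. Then \eqref{eq:polar} gives
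\[
\|Y_\eps-\chi_\eps e(u_\eps)\|_{L^\infty(\Omega')}\le C\eps^{2\alpha-1}\to0.
\]
By \eqref{eq:rot}(iii) and \eqref{eq:conv}(ii), $Y_\eps$ is bounded in $L^2(\Omega')$ and converges weakly to $e(u)$ in $L^2(\Omega'\setminus E_u)$. Frame indifference and \eqref{eq:polar} yield
\[
\eps^{-2}W(\nabla y_\eps)\ge\eps^{-2}\chi_\eps W(\nabla\yrot)\ge\tfrac12Q(Y_\eps)-o(1)|Y_\eps|^2,
\]
with $o(1)$ uniform in $x$. Since $Q$ is convex and nonnegative, and $e(u)=0$ on $E_u$,
\[
\liminf_{\eps\to0}\eps^{-2}\int_{\Omega'}W(\nabla y_\eps)\,dx\ge\int_{\Omega'}\tfrac12Q(e(u))\,dx.
\]
The surface term is handled by \eqref{eq:conv}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
Apply Proposition \ref{prop:dens} to $u-h$ and put $w_n=h+v_n$ on $\Omega'$. Then $w_n\to u$ a.e., $e(w_n)\to e(u)$ in $L^2$, and $\limsup_n\Hd(J_{w_n})\le\Hd(J_u)$. Proposition \ref{prop:comp} gives the opposite inequality for the lower limit. Hence $\Hd(J_{w_n})\to\Hd(J_u)$ and $\E(w_n)\to\E(u)$.

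For fixed $n$ we have $\id+\eps w_n\in\mathcal S_{\eps,h}$ and $J_{\nabla w_n}\subset J_{w_n}$, and $\nabla w_n$, $\nabla^2w_n$ are bounded. The second gradient term is thus $O(\eps^{2-2\beta})$, and \eqref{eq:polar} shows that
\[
\E_\eps(\id+\eps w_n)=\Eb_\eps(\id+\eps w_n)\to\E(w_n)\qquad\text{as }\eps\to0.
\]
Let $n(\eps)\to\infty$ so slowly that $y_\eps:=\id+\eps w_{n(\eps)}$ satisfies $\E_\eps(y_\eps)\to\E(u)$ and that $\eps^{1-\gamma}\|\nabla w_{n(\eps)}\|_{L^2}$ stays bounded. With the trivial partition and the rotation $\Id$ we have $u_\eps=w_{n(\eps)}$. Then \eqref{eq:rot} and \eqref{eq:conv} hold with a null set $E_u$, so $y_\eps\rightsquigarrow u$.
\end{proof}

\end{document}
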